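# Three pillowcases and the non-convexity of extremal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagman proved that extremal length on Teichmüller space is not convex for any metric that has $C^2$ geodesics in all directions. His proof uses harmonic maps to $\mathbb R$-trees and unstable minimal surfaces. We give a short, explicit proof that is the same in every genus: move one branch point of a hyperelliptic curve and expand one elliptic integral to second order. The proof also produces strict local maxima of extremal length along geodesics of every Riemannian metric.

## 1. Introduction

Let $\mathbf T_g$ be the Teichmüller space of a closed oriented surface of genus $g\ge2$. For a measured foliation $F$, let $E_F:\mathbf T_g\to\mathbb R$ be its extremal length function. Following [S], let $\mathcal C$ be the class of possibly asymmetric Finsler metrics on $\mathbf T_g$ that have a $C^2$ geodesic starting at every point in every tangent direction. This class contains all Riemannian metrics, the Teichmüller metric and the Thurston metric [S, §3.1].

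We give a new proof of the following theorem.

**Theorem 1** (Sagman [S]). *For every $g\ge2$ and $m\in\mathcal C$, there are a measured foliation $F$, with $E_F$ real analytic on $\mathbf T_g$, and an $m$-geodesic $t\mapsto S_t$ such that*
$$\frac{d^2}{dt^2}\Big|_{t=0}E_F(S_t)<0 .$$
*In particular, $E_F$ is not convex with respect to $m$.*

### Previous work

For the Teichmüller metric, Lenzhen and Rafi [LR] showed that extremal length is quasi-convex but not convex. Fortier Bourque and Rafi [FR] found local maxima of extremal length along Teichmüller geodesics, and deduced that some balls are not convex. In low complexity, which includes genus two, their proof uses rigorous numerical computation.

The only proof of Theorem 1 that I know of is Sagman's. It has four steps.

1. Interpret extremal length as the energy of a harmonic map to an $\mathbb R$-tree.
2. Take an unstable equivariant minimal surface in $\mathbb R^n$. Genus two needs a separate construction from Marković–Sagman–Smillie [MSS].
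3. Use further results of [MSS] to turn a destabilizing variation into a variation of maps to trees.
4. Use a formula of Reich and Strebel to perturb to generic foliations.

### What is new

We replace these steps by one explicit example. For small real $t$, let $X_t$ be the genus $g$ curve
$$y^2=(z-2it)\prod_{n=1}^g(z^2-n^2).$$
It is the double cover of the sphere branched over
$$B_t=\{2it,\ \pm1,\dots,\pm g,\ \infty\}.$$
Mark $X_0$ arbitrarily and mark $X_t$ by continuity. Then $t\mapsto X_t$ is a smooth path in $\mathbf T_g$. Let $v$ be its velocity at $t=0$.

Consider the quadratic differentials
$$\varphi_1=\frac{dz^2}{z(z-1)(z-2)},\qquad
\varphi_2=\frac{-dz^2}{z(z+1)(z+2)},\qquad
\varphi_3=\frac{-6\,dz^2}{(z^2-1)(z^2-4)} .$$
They satisfy
$$\varphi_1+\varphi_2+\varphi_3=0. \tag{1}$$
Each has exactly four poles on the sphere, all simple and all in $B_0$. So each lifts to a holomorphic quadratic differential on $X_0$. Let $E_j$ be the extremal length function of the vertical foliation of the lift of $\varphi_j$.

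**Theorem 2.** *The vector $v$ is nonzero, and $dE_j(v)=0$ for $j=1,2,3$. Let $c$ be any $C^2$ path in $\mathbf T_g$, defined on a one- or two-sided neighbourhood of $0$, with $c(0)=X_0$ and $c'(0)=v$. Then there are $j\in\{1,2,3\}$ and $\eta>0$ such that*
$$E_j(c(t))\le E_j(X_0)-\eta t^2\qquad\text{for all small }t.$$

Theorem 1 follows in a few lines. Theorem 2 also gives local maxima along geodesics, whose construction was proposed in the introduction of [S]; see Corollary 4.

Several ideas are borrowed. Using differentials with sum zero to eliminate the acceleration of the geodesic is Sagman's idea. The logarithmic cutoff in §3 is classical, and a cutoff near zeros of quadratic differentials is also used in [MSS]. Elliptic integrals are used to compute extremal lengths on punctured spheres in [FMV]. Perturbing the foliation in a strict inequality that involves finitely many surfaces is done in [FR, §3].

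## 2. Standard facts

For a holomorphic quadratic differential $q$ on $X$, let $F(q)$ be its vertical foliation, with transverse measure $|\operatorname{Re}\sqrt q|$. We use four general facts. All four are also background in [S], and none concerns convexity.

**(A)** For each $X$, the map $q\mapsto F(q)$ is a homeomorphism onto the space of measured foliations, and $E_{F(q)}(X)=\int_X|q|$. In particular, $F\mapsto E_F(X)$ is continuous. See [HM], [K].

**(B)** If $F=\sum w_l\gamma_l$ is a weighted multicurve, then
$$E_F(X)=\inf\sum_l \frac{w_l^2}{\operatorname{Mod}(A_l)},$$
where the infimum is over disjoint annuli $A_l\subset X$ with cores homotopic to the $\gamma_l$. This is one of the usual definitions of extremal length; see [FR, §2].

**(C)** (Gardiner's formula [G], [GM].) Every $E_F$ is $C^1$. If $F=F(q)$ with $q$ on $X$, then $(dE_F)_X(\mu)=-2\operatorname{Re}\int_X\mu q$. We use only that this expression is linear in $q$.

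**(D)** If $q$ has only simple zeros and no vertical saddle connection, then $E_{F(q)}$ is real analytic on all of $\mathbf T_g$. See [Mi, §§1.1, 2.6, 3.5].

The foliations in (D) are dense. Indeed, differentials with simple zeros are dense on any given $X$. Each such $q$ has countably many saddle connections, so $e^{i\theta}q$ has no vertical one for all but countably many $\theta$. Now apply (A).

We use (B) in the form of Dirichlet's principle. Suppose that all nonsingular vertical leaves of $q$ are closed. The singular leaves then cut $X$ into finitely many flat cylinders $C_l$. Each carries a horizontal coordinate $\xi\in(0,w_l)$, and $F(q)=\sum w_l\gamma_l$, where $\gamma_l$ is the core of $C_l$. If $H:Y\to X$ is a homeomorphism that respects markings and is smooth over the cylinders, then
$$E_{F(q)}(Y)\le\sum_l\int_{H^{-1}(C_l)}|\nabla(\xi\circ H)|^2 . \tag{2}$$
To see this, identify $H^{-1}(C_l)$ conformally with $(0,M_l)\times\mathbb R/\mathbb Z$. Along each segment $(0,M_l)\times\{\ast\}$, the function $\xi\circ H$ runs between $0$ and $w_l$. By Cauchy–Schwarz, its Dirichlet integral is at least $w_l^2/M_l$. So (2) follows from (B).

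## 3. Extra branch points cost nothing to second order

Choose four of the points of $B_t$, followed continuously in $t$. Let $\psi_t$ be a quadratic differential on the sphere that depends smoothly on $t$, has simple poles at these four points, and has no other poles.

Let $\Lambda_t$ be the period lattice of $\sqrt{\psi_t}$. The elliptic integral $\zeta=\int\sqrt{\psi_t}$, based at a pole, identifies the sphere conformally with the *pillowcase*
$$P_t=(\mathbb C/\Lambda_t)/(\zeta\sim-\zeta).$$
The poles correspond to the four corners, which are the images of $\frac12\Lambda_t$.

Let $a(t),b(t)$ be a smoothly varying basis of $\Lambda_t$, and put
$$M(t)=\left|\operatorname{Im}\frac{b(t)}{a(t)}\right| .$$
Let $q$ be the lift of $\psi_0$ to $X_0$, and write $E=E_{F(q)}$.

**Lemma 3.** *If $a(0)$ is purely imaginary, then*
$$E(X_t)\le\frac{M(0)}{M(t)}\,E(X_0)+o(t^2).$$

*Proof.* Multiplying $\psi_t$ by $(a(0)/a(t))^2$ changes neither $q$ nor $M$. So we may assume that $a(t)=a$ is constant and imaginary. The nonsingular vertical leaves of $q$ are closed, because $a$ is a vertical period. Put $r=M(0)/M(t)$. Since $\operatorname{area}(P_t)=\frac12|a|^2M(t)$, fact (A) gives
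$$E(X_0)=2\operatorname{area}(P_0)=2r\operatorname{area}(P_t). \tag{3}$$

*An affine map.* Let $L_t$ be the real-linear map of $\mathbb C$ with $L_ta=a$ and $L_tb(t)=b(0)$. It induces a homeomorphism $P_t\to P_0$ that matches the corners. Checking on the basis $a,b(t)$ shows that
$$\operatorname{Re}L_t\zeta=r\operatorname{Re}\zeta .$$

The map $L_t$ need not match the other $2g-2$ branch points. Let $p_n(t)$ be their $\zeta$-coordinates, chosen to depend smoothly on $t$. The errors are
$$\delta_n(t)=L_t^{-1}p_n(0)-p_n(t)=O(t).$$

*Correcting the errors.* Fix $R>0$ so that, for all small $t$, the discs $|\zeta-p_n(t)|<R$ embed disjointly in $P_t$ and avoid the corners. Given $\varepsilon>0$, choose a smooth real function $\chi$, compactly supported in $|\zeta|<R$, with
$$\chi(0)=1,\qquad \int|\nabla\chi|^2<\varepsilon .$$
For example, let $\beta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $\chi(\zeta)=\beta\big(N^{-1}\log(R/|\zeta|)\big)$ has Dirichlet integral $2\pi N^{-1}\int(\beta')^2$, which is less than $\varepsilon$ for large $N$.

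Define $G_t:P_t\to P_t$ by
$$G_t(\zeta)=\zeta+\delta_n(t)\,\chi(\zeta-p_n(t))$$
on the $n$-th disc, and by the identity elsewhere. For $t$ small, depending on $\chi$, it restricts to a diffeomorphism of each disc.

View $h_t=L_t\circ G_t$ as a homeomorphism of the sphere. It carries $B_t$ to $B_0$, depends continuously on $t$, and is the identity at $t=0$. It therefore lifts to a homeomorphism $H_t:X_t\to X_0$ that respects markings. This lift is smooth over the complement of the zeros of $q$. Indeed, above a corner $\zeta$ is a local coordinate in which $H_t$ is affine, and the remaining branch points are the zeros of $q$.

*The energy.* Outside the discs, $|\nabla\operatorname{Re}h_t|^2=r^2$. On the $n$-th disc, with $\xi=\operatorname{Re}\zeta$,
$$|\nabla\operatorname{Re}h_t|^2=r^2\Big(1+2(\operatorname{Re}\delta_n)\,\partial_\xi\chi+(\operatorname{Re}\delta_n)^2|\nabla\chi|^2\Big).$$
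The middle term integrates to zero, because $\chi$ has compact support. Since $X_t\to P_t$ has degree two, (2) and (3) give
$$E(X_t)\le 2r^2\operatorname{area}(P_t)+2r^2\varepsilon\sum_n|\delta_n(t)|^2\le rE(X_0)+C\varepsilon t^2$$
for all sufficiently small $t$, with $C$ independent of $\varepsilon$. As $\varepsilon$ was arbitrary, the lemma follows. ∎

## 4. Proof of Theorem 2

We first show that
$$E_j(X_t)\le E_j(X_0)-\kappa_jt^2+o(t^2),\qquad\text{with }\kappa_1,\kappa_2>0\text{ and }\kappa_3=0. \tag{4}$$

**The first pillowcase.** Extend $\varphi_1$ to the family
$$\psi_t=\frac{(1-it)\,dz^2}{(z-2it)(z-1)(z-2)}.$$
The substitution $z=2/(1+x)$ gives
$$\psi_t=\frac{-dx^2}{x(1-x^2)(1-sx)},\qquad s=\frac{it}{1-it}=it-t^2+O(t^3).$$
The loops around $[0,1]$ and $[-1,0]$ in the $x$-plane give a basis of periods
$$a=2i\,I(s),\qquad b=2I(-s),\qquad\text{where}\quad I(s)=\int_0^1\frac{dx}{\sqrt{x(1-x^2)(1-sx)}} .$$
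The function $I$ is holomorphic for $|s|<1$, and $a$ is imaginary at $t=0$.

Put $k=2I'(0)/I(0)$. This is the mean of $x$ over $(0,1)$ with respect to the positive weight $(x(1-x^2))^{-1/2}$, so $0<k<1$. The function $\log\big(I(-s)/I(s)\big)$ is odd in $s$, so it equals $-ks+O(s^3)$. Hence
$$M(t)=\operatorname{Re}\frac{I(-s)}{I(s)}
=\operatorname{Re}\Big(1-ks+\frac{k^2s^2}{2}\Big)+O(t^3)
=1+\Big(k-\frac{k^2}{2}\Big)t^2+O(t^3).$$
Lemma 3 now gives (4) for $j=1$, with $\kappa_1=(k-k^2/2)\,E_1(X_0)>0$.

**The second pillowcase.** Pull back the differential $\psi_{-t}$ above by $z\mapsto-z$. The result has poles at $2it,-1,-2,\infty$, equals $\varphi_2$ at $t=0$, and has the same periods as $\psi_{-t}$. So Lemma 3 gives (4) for $j=2$, with $\kappa_2=(k-k^2/2)\,E_2(X_0)>0$.

**The third pillowcase.** The poles $\pm1,\pm2$ of $\varphi_3$ do not move, so we use the constant family $\varphi_3$. The loops around $[-1,1]$ and $[1,2]$ give a basis of periods. The first period is imaginary, because $\varphi_3/dz^2<0$ on $(-1,1)$. Here $M$ is constant, so Lemma 3 gives (4) with $\kappa_3=0$.

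**Passing to an arbitrary path.** By (C), each $E_j$ is $C^1$. Since (4) holds for both signs of $t$, we have $dE_j(v)=0$. By (1) and (C),
$$dE_1+dE_2+dE_3=0\quad\text{at }X_0. \tag{5}$$

Let $c$ be as in the theorem. In a chart around $X_0$, Taylor's formula gives $c(t)=X_t+t^2u+o(t^2)$ for some vector $u$. The mean value theorem and (4) give
$$E_j(c(t))=E_j(X_t)+t^2\,dE_j(u)+o(t^2)\le E_j(X_0)+\big(dE_j(u)-\kappa_j\big)t^2+o(t^2),$$
where $dE_j$ is taken at $X_0$. By (5), the three coefficients $dE_j(u)-\kappa_j$ have sum $-\kappa_1-\kappa_2<0$. So one of them is negative, which proves the required inequality.

Finally, $v\ne0$, since otherwise this inequality would apply to the constant path. ∎

## 5. Proof of Theorem 1

Let $c:[0,\tau]\to\mathbf T_g$ be a $C^2$ geodesic for $m$ that starts at $X_0$ in the direction $v$. A linear change of time does not affect the sign of a second derivative, so we may assume $c'(0)=v$.

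By Theorem 2, after shrinking $\tau$, one of the functions $f=E_j\circ c$ satisfies $f'(0)=0$ and $f(\tau)<f(0)$. Fix a sufficiently small $\theta\in(0,1)$. The corresponding foliation $F$ then satisfies
$$E_F(c(\theta\tau))>(1-\theta)\,E_F(c(0))+\theta\,E_F(c(\tau)). \tag{6}$$

This strict inequality involves only three surfaces, so by (A) it holds for an open set of foliations $F$. Choose $F$ in this open set and in the dense set given by (D). Then $E_F$ is real analytic on $\mathbf T_g$.

The function $E_F\circ c$ is $C^2$, and by (6) it is not convex. Its second derivative is therefore negative at some $t_0\in(0,\tau)$. Take $S_t=c(t_0+t)$. ∎

## 6. Local maxima

**Corollary 4.** *Let $g\ge2$, and let $m$ be a metric on $\mathbf T_g$ that has a two-sided $C^2$ geodesic through $X_0$ tangent to $v$. For example, $m$ may be any Riemannian metric or the Teichmüller metric. Then one of $E_1,E_2,E_3$ has a strict local maximum at $X_0$ along this geodesic. Moreover, there are a simple closed curve $\alpha$ and a number $\lambda>0$ such that the horoball $\{E_\alpha\le\lambda\}$ is not geodesically convex.*

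*Proof.* The first assertion is Theorem 2. Call the geodesic $c$ and fix a small $\tau>0$. The set of foliations $F$ with
$$E_F(c(0))>\max\{E_F(c(-\tau)),\,E_F(c(\tau))\}$$
is nonempty, open and invariant under scaling. Weighted simple closed curves are dense among measured foliations, so this set contains a simple closed curve $\alpha$. Let $\lambda$ be the right-hand side for $F=\alpha$. ∎

For the Teichmüller metric, all balls are convex if and only if all such horoballs are convex [FR, §3]. With that equivalence, Corollary 4 recovers the non-convex balls of Fortier Bourque and Rafi for closed surfaces of every genus $g\ge2$, with no numerical computation in genus two.
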